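\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Countable free set number and PFA: a short proof]
{A short proof of the Dow--Juh\'asz theorem on spaces of countable free set number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dow and Juh\'asz proved that PFA implies $|X|\le w(X)^\omega$ whenever $X$ is a regular space without uncountable free sequences. We give a short, self-contained proof of this theorem. The forcing that we use consists of the finite cliques of a graph, ordered by reverse inclusion. Its properness comes down to one induction on the length of a tuple, and a free sequence can be read off directly from the generic clique.

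The same argument gives the bound for countably tight Urysohn spaces without uncountable free sequences.
\end{abstract}

\maketitle

\section{Introduction}

A sequence $\langle x_\alpha:\alpha<\gamma\rangle$ in a space $X$ is \emph{free} if, for every $\alpha<\gamma$, the sets $\{x_\beta:\beta<\alpha\}$ and $\{x_\beta:\alpha\le\beta<\gamma\}$ have disjoint closures. The \emph{free set number} $F(X)$ is the supremum of the cardinalities of such sequences. As in \cite{Ju}, cardinal functions take only infinite values, so $F(X)=\omega$ says that $X$ has no free sequence of length $\omega_1$. Regular spaces are assumed to be Hausdorff. From the theory of proper forcing we need only the statement of PFA and the characterization of properness by generic conditions, for which see \cite[V.7]{K}.

Our aim is to give a simpler proof of the main theorem of Dow and Juh\'asz \cite{DJ}: \emph{under PFA, every regular space $X$ with $F(X)=\omega$ satisfies $|X|\le w(X)^\omega$.} They also showed that the bound fails for Hausdorff spaces. Nor can PFA be weakened to $\mathrm{MA}+\mathfrak c=\omega_2$, which is consistent with the existence of a separable, countably tight compact space of size $2^{\mathfrak c}$; see \cite[Section 2]{DJ0}.

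The closest earlier arguments are those of \cite[Section 3]{DJ} and \cite[Proposition 3.4]{DJ0}. They descend from the solution of the Moore--Mr\'owka problem \cite{B,BDFN} and from Todorcevic's method of models as side conditions \cite{T}. We keep their plan, which is to close off a small set $Y\subset X$, take a point $z\notin Y$, and force a free sequence of points that resemble $z$ over countable models. The simplification consists of three changes.

\begin{enumerate}[(1)]
\item In \cite{DJ0,DJ} each point is assigned a neighbourhood in advance. A point inserted into a condition must then lie in every neighbourhood from the condition that contains the next old point. One has to prove that this defines a transitive relation, and the generic filter yields only a finite cover of each initial segment. We choose the neighbourhood together with the condition, large enough to contain all earlier points. The order is then reverse inclusion, and the freeness of the generic sequence is immediate.

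\item The properness proof in \cite{DJ} builds a tree of tuples, prunes it level by level, and then climbs what is left. We use the same standard idea, that a tuple separated by models gives large sections, but carry it out in one short induction with no trees (Lemma \ref{lm:tuple}).

\item We require the point attached to a model to lie in all the open neighbourhoods of $z$ from that model. One notion of largeness then serves throughout. This removes the auxiliary theorem \cite[Theorem 3.1]{DJ}, with its families $\mathcal A$ and $\mathcal H$, and the verification of its three hypotheses.
\end{enumerate}

No result of the papers mentioned above is assumed in the proof.

\section{Some ZFC lemmas}

In this section $X$ is a regular space with topology $\tau$ and with $F(X)=\omega$. We fix $Y\subset X$ and $z\in X\setminus Y$. Closures are always taken in $X$.

\begin{definition}
A set $H\subset Y$ is \emph{large} if it meets every $G_\delta$-set containing $z$. A \emph{test set} is a set that contains $z$ and is either open or the closure of a countable subset of $Y$.
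\end{definition}

The first lemma is known, see \cite[Lemma 2.2]{DJ} and \cite[Lemma 2.1]{JSSz}. We include the proof.

\begin{lemma}\label{lm:tight}
Every large set $H$ has a countable subset $A$ with $z\in\overline A$.
\end{lemma}

\begin{proof}
Suppose not. By recursion on $\alpha<\omega_1$, use regularity to choose an open $V_\alpha\ni z$ with $\overline{V_\alpha}\cap\overline{\{x_\beta:\beta<\alpha\}}=\emptyset$, and then choose $x_\alpha\in H\cap\bigcap_{\beta\le\alpha}V_\beta$. Since $x_\beta\in V_\alpha$ for all $\beta\ge\alpha$, the sequence $\langle x_\alpha:\alpha<\omega_1\rangle$ is free, a contradiction.
\end{proof}

Fix an uncountable regular cardinal $\kappa$ with $\mathcal P(\mathcal P(X))\in H(\kappa)$. By a \emph{model} we mean a countable $N\prec H(\kappa)$ with $X,\tau,Y,z\in N$. Recall that every countable element of a model is a subset of it. A point $y\in Y$ is \emph{good for} the model $N$ if it lies in every test set that belongs to $N$.

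\begin{lemma}\label{lm:good}
Let $y$ be good for $N$, and let $H\in N$ be a subset of $Y$.
\begin{enumerate}[(a)]
\item If $y\in H$, then $H$ is large.
\item If $H$ is large, then $y\in\overline{H\cap N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $H$ is not large, then by elementarity there is a countable family $\mathcal V\in N$ of open neighbourhoods of $z$ with $H\cap\bigcap\mathcal V=\emptyset$. The members of $\mathcal V$ are test sets in $N$, so $y\in\bigcap\mathcal V$, and hence $y\notin H$.

(b) By Lemma \ref{lm:tight} and elementarity there is a countable $A\in N$ with $A\subset H$ and $z\in\overline A$. Then $\overline A$ is a test set in $N$, so $y\in\overline A\subset\overline{H\cap N}$.
\end{proof}

The next lemma passes from points to tuples. It is all that we need for properness.

\begin{lemma}\label{lm:tuple}
Let $y$ be good for $N$, let $W$ be a neighbourhood of $y$, and let $k<\omega$. Suppose that, for each $i<k$, the point $y_i$ is good for a model $N_i\supset N\cup\{y_j:j<i\}$. If $E\in N$ and $\langle y_i:i<k\rangle\in E\subset Y^k$, then
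$$E\cap N\cap W^k\ne\emptyset.$$
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$ the empty sequence works. Assume the lemma for $k$, and let $\langle y_i:i\le k\rangle\in E\subset Y^{k+1}$ with $E\in N$. For $u\in Y^k$ put $E_u=\{x\in Y:u^\frown x\in E\}$, and let
$$E'=\{u\in Y^k:E_u\text{ is large}\}.$$
Then $E'\in N$. For $u=\langle y_i:i<k\rangle$ we have $y_k\in E_u\in N_k$, so $u\in E'$ by Lemma \ref{lm:good}(a). The induction hypothesis therefore gives some $v\in E'\cap N\cap W^k$. Now $E_v$ is large and belongs to $N$, so Lemma \ref{lm:good}(b) gives some $x\in E_v\cap N\cap W$. The tuple $v^\frown x$ is as required.
\end{proof}

\section{The application of PFA}

We first prove a statement about a single point, from which the cardinality bound will follow by counting.

\begin{theorem}\label{tm:point}
Assume PFA. Let $X$ be a regular space with $F(X)=\omega$, let $Y\subset X$, and let $z\in X\setminus Y$. Then there is a countable family of test sets whose intersection misses $Y$.
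\end{theorem}

\begin{proof}
Suppose not. Then every model has a good point.

A \emph{node} is a quadruple $t=\langle N_t,y_t,U_t,V_t\rangle$, where $N_t$ is a model, $y_t$ is good for $N_t$, and $U_t\ni y_t$ and $V_t\ni z$ are open sets with disjoint closures. All nodes belong to $H(\kappa)$. For nodes $s$ and $t$ we write
$$s\lhd t\quad\text{iff}\quad s\in N_t\ \text{ and }\ y_s\in U_t.$$
A \emph{clique} is a set of nodes in which any two distinct members are $\lhd$-comparable. If $s\in N_t$, then $N_s\in N_t$, and so $N_s\subset N_t$. Thus the relation $s\in N_t$ is a well-founded strict partial order on the nodes. On a clique it coincides with $\lhd$, so every clique is well-ordered by $\lhd$.

Let $P$ be the set of all finite cliques, ordered by reverse inclusion.

\begin{claim}\label{cl:top}
If $N$ is a model and $p\in P\cap N$, then there is a node $t$ with $N_t=N$ and $p\cup\{t\}\in P$.
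\end{claim}

Indeed, let $y$ be good for $N$. The finite set $\{y\}\cup\{y_s:s\in p\}\subset Y$ and the point $z$ have open neighbourhoods $U$ and $V$, respectively, with disjoint closures. The node $t=\langle N,y,U,V\rangle$ satisfies $s\lhd t$ for all $s\in p$.

\begin{claim}
$P$ is proper.
\end{claim}

Let $\vartheta$ be a sufficiently large regular cardinal, let $M\prec H(\vartheta)$ be countable with $P,H(\kappa),X,\tau,Y,z\in M$, and let $p\in P\cap M$. Then $N=M\cap H(\kappa)$ is a model and $p\in N$. Take $t$ as in Claim \ref{cl:top}. To see that $p\cup\{t\}$ is $(M,P)$-generic, fix a dense set $D\in M$ and a condition $q\supset p\cup\{t\}$. We must find a member of $D\cap M$ compatible with $q$. By extending $q$ we may assume that $q\in D$.

Put $q^-=\{s\in q:s\lhd t\}$. This is a finite subset of $N$, so $q^-\in M$. List the other nodes of $q$ as $t=t_0\lhd\dots\lhd t_{k-1}$. Then $W=\bigcap_{j<k}U_{t_j}$ is a neighbourhood of $y_t$. Let
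$$E=\big\{\langle y_{s_i}:i<k\rangle:\ q^-\cup\{s_i:i<k\}\in D\big\},$$
where the $s_i$ range over all nodes. We have $E\in M$ and $E\subset Y^k$, hence $E\in N$. Also $\langle y_{t_i}:i<k\rangle\in E$, because $q\in D$. So Lemma \ref{lm:tuple}, applied with $y=y_t$, $y_i=y_{t_i}$ and $N_i=N_{t_i}$, gives a tuple in $E\cap N\cap W^k$. By elementarity its membership in $E$ is witnessed by nodes $s_0,\dots,s_{k-1}\in M$, and then
$$r=q^-\cup\{s_i:i<k\}\in D\cap M.$$
For all $i,j<k$ we have $s_i\in N\subset N_{t_j}$ and $y_{s_i}\in W\subset U_{t_j}$, that is, $s_i\lhd t_j$. Hence $q\cup r$ is a clique, so $q$ and $r$ are compatible. This proves the claim.

\medskip

By Claim \ref{cl:top}, for each $\xi<\omega_1$ the set $\{p\in P:\xi\in N_t\text{ for some }t\in p\}$ is dense. PFA gives a filter $G$ meeting all these sets. Then $\bigcup G$ is a clique, and it is uncountable because its models cover $\omega_1$. List its first $\omega_1$ nodes in $\lhd$-increasing order as $\langle N_\alpha,y_\alpha,U_\alpha,V_\alpha\rangle$, $\alpha<\omega_1$.

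If $\beta\le\alpha$, then $y_\beta\in U_\alpha$. If $\beta>\alpha$, then $V_\alpha$ is a test set in $N_\beta$, so $y_\beta\in V_\alpha$. Since $\overline{U_\alpha}\cap\overline{V_\alpha}=\emptyset$ for every $\alpha$, the sequence $\langle y_{\alpha+1}:\alpha<\omega_1\rangle$ is free. This contradicts $F(X)=\omega$.
\end{proof}

The main theorem now follows by closing off.

\begin{theorem}[Dow--Juh\'asz]\label{tm:main}
Assume PFA. If $X$ is a regular space with $F(X)=\omega$, then $|X|\le w(X)^\omega$.
\end{theorem}

\begin{proof}
Put $\mu=w(X)^\omega$ and fix a base $\mathcal B$ with $|\mathcal B|\le w(X)$. For $S\subset X$ let
$$\mathcal C(S)=\mathcal B\cup\{\overline A:A\in[S]^{\le\omega}\}.$$
If $|S|\le\mu$, then $\mathcal C(S)$ has at most $\mu^\omega=\mu$ countable subfamilies. Start with $Y_0=\emptyset$ and take unions at limit stages. Obtain $Y_{\alpha+1}$ by adding to $Y_\alpha$ one point from each non-empty intersection of countably many members of $\mathcal C(Y_\alpha)$. Then $Y=Y_{\omega_1}$ has size at most $\mu$. Each countable subfamily of $\mathcal C(Y)$ is included in some $\mathcal C(Y_\alpha)$ with $\alpha<\omega_1$, so its intersection, if non-empty, meets $Y$.

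Suppose that there is a point $z\in X\setminus Y$. Every test set includes a member of $\mathcal C(Y)$ that contains $z$. So every intersection of countably many test sets meets $Y$, contrary to Theorem \ref{tm:point}. Hence $X=Y$.
\end{proof}

Dow and Juh\'asz asked whether their theorem holds for Urysohn spaces \cite[Problem 3.6]{DJ}. We do not settle this question, but the proof above covers the countably tight case without change.

\begin{corollary}
Assume PFA. If $X$ is a Urysohn space with $F(X)=t(X)=\omega$, then $|X|\le w(X)^\omega$.
\end{corollary}

\begin{proof}
Regularity was used only in Lemma \ref{lm:tight} and in Claim \ref{cl:top}. The conclusion of Lemma \ref{lm:tight} follows from $t(X)=\omega$, since every large set has $z$ in its closure. Claim \ref{cl:top} needs only that a finite set and a point outside it have open neighbourhoods with disjoint closures, which is true in every Urysohn space.
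\end{proof}

\begin{thebibliography}{9}

\bibitem{B}
Z. Balogh, \emph{On compact Hausdorff spaces of countable tightness}, Proc. Amer. Math. Soc. \textbf{105} (1989), 755--764.

\bibitem{BDFN}
Z. Balogh, A. Dow, D. H. Fremlin and P. J. Nyikos, \emph{Countable tightness and proper forcing}, Bull. Amer. Math. Soc. \textbf{19} (1988), 295--298.

\bibitem{DJ0}
A. Dow and I. Juh\'asz, \emph{On the cardinality of separable pseudoradial spaces}, arXiv:2012.02751.

\bibitem{DJ}
A. Dow and I. Juh\'asz, \emph{Spaces of countable free set number and PFA}, arXiv:2202.00356.

\bibitem{Ju}
I. Juh\'asz, \emph{Cardinal functions in topology -- ten years later}, Math. Centre Tracts 123, Amsterdam, 1980.

\bibitem{JSSz}
I. Juh\'asz, L. Soukup and Z. Szentmikl\'ossy, \emph{On the free set number of topological spaces and their $G_\delta$-modifications}, arXiv:2004.13423.

\bibitem{K}
K. Kunen, \emph{Set theory}, Studies in Logic 34, College Publications, London, 2011.

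\bibitem{T}
S. Todorcevic, \emph{A note on the proper forcing axiom}, in: Axiomatic set theory, Contemp. Math. 31, Amer. Math. Soc., 1984, 209--218.

\end{thebibliography}

\end{document}
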